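\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{{\rm ex}}
\let\emptyset\varnothing

\title{On subdivided expanders of large Tur\'an density in a hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an density $\pi_\square(H)$ of a graph $H$ in a hypercube is the limit, as $n\to\infty$, of the largest proportion of the edges of $Q_n$ that an $H$-free subgraph can have. Axenovich and Peji\'c showed that $1$-subdivisions of high-girth expanders, which are layered graphs, have Tur\'an densities arbitrarily close to one, and that two colours suffice to avoid monochromatic copies of them in every hypercube. In this note, we give a short proof of their theorem. The main step, finding a common neighbour of all the poles of an embedded subdivision, is done by averaging distances. Our dense host graph uses a single determinant condition, and this also improves their lower bound to its square root.
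\end{abstract}

\section{Introduction}

The vertices of the \emph{hypercube} $Q_n$ are the subsets of $[n]=\{1,\ldots,n\}$, two of them being adjacent if they differ in exactly one element. An \emph{edge layer} is the subgraph induced by the sets of two consecutive sizes, and subgraphs of edge layers are called \emph{layered}. We write $\ex(Q_n,H)$ for the maximum number of edges of an $H$-free subgraph of $Q_n$, and call
\[
\pi_\square(H)=\lim_{n\to\infty}\ex(Q_n,H)/|E(Q_n)|
\]
the \emph{Tur\'an density} of $H$ in a hypercube.

\paragraph{Related work.}
Many layered graphs have zero Tur\'an density, see Conlon~\cite{C} and Axenovich, Martin and Winter~\cite{AMW}. The cycles $C_6$ and $C_{10}$ are layered graphs of positive density, by results of Chung~\cite{Ch} and of Grebennikov and Marciano~\cite{GM}, respectively. Ellis, Ivan and Leader~\cite{EIL} used bases of finite vector spaces to build dense daisy-free hypergraphs, and from them very dense subgraphs of $Q_n$ without large subcubes. Building on this, Axenovich and Peji\'c~\cite{AP} proved that layered graphs of any prescribed minimum girth can have density as close to one as desired. Our purpose is to simplify the proof of this last result.

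\paragraph{The construction.}
Given integers $d\geq419$ and $g\geq3$, let $H=H(d,g)$ be any $d$-regular graph with girth at least $g$ and $\lambda(H)\leq2\sqrt{d-1}+1$, where $\lambda(H)$ is the largest absolute value of a nontrivial adjacency eigenvalue. As noted in~\cite{AP}, such graphs exist. Indeed, as $N\to\infty$ through even values, a uniformly random $d$-regular graph on $N$ vertices meets the eigenvalue condition with probability $1-o(1)$, see~\cite{F,B}, and the girth condition with probability bounded away from zero, see~\cite{MWW}.

The \emph{$1$-subdivision} $T_1(H)$ arises by inserting one new vertex into each edge of $H$. Its girth is at least $2g$. It is an induced subgraph of an edge layer, as one sees by representing the vertices of $H$ by singletons and its edges by pairs. Denote by $q$ the greatest prime power with $2q+4\leq\chi(H)$, and put
\[
\beta(q)=\prod_{j\geq1}(1-q^{-j}),\qquad
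f(d)=\frac1{16}\left(\frac{d}{2\sqrt{d-1}+1}-7\right).
\]
Note that $f(d)>0$ for $d\geq419$ and that $f(d)$ tends to infinity with $d$.

\begin{theorem}\label{main}
For all integers $d\geq419$ and $g\geq3$, we have
\[
\pi_\square(T_1(H(d,g)))\geq\max\{1/2,\beta(q)^2\}\geq\max\{1/2,\beta(q)^4\}>1-1/f(d).
\]
In addition, for each $n\geq1$, the edges of $Q_n$ can be split into two colour classes, neither of which contains $T_1(H(d,g))$.
\end{theorem}

Without the term involving $\beta(q)^2$, this is \cite[Theorem~1.1]{AP}. We keep the plan of~\cite{AP}: first show that, in any copy of $T_1(H)$ in $Q_n$, the vertices of $H$ have a common neighbour, and then exclude copies of this shape. The simplifications are as follows.

\begin{itemize}
\item In~\cite{AP}, the common neighbour is identified through four claims. These involve an optimal translation of the copy, a matching bound for each direction, two rounds of estimates for each coordinate, and the exclusion of one parity. We find it by a single averaging of distances, and retain only the closing edge count of that proof.
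\item The dense host graph in~\cite{AP} is defined by two basis conditions, one for a set and one for its complement. We need only the first, because deleting a column from a matrix has the same effect on the determinant, up to sign, as appending a unit row.
\item Both assertions of the theorem follow from one criterion: a subgraph of $Q_n$ whose links have small chromatic number is $T_1(H)$-free. The two-colouring then needs no case distinction or degree count of its own.
\end{itemize}

No result of~\cite{AP} is assumed. The proof uses only two classical eigenvalue bounds, stated in Lemma~\ref{spectral}.

\paragraph{Notation and definitions.}
We write $\|G\|$ for the number of edges of a graph $G$, and $e_G(U,W)$ for the number of edges joining disjoint vertex sets $U$ and $W$. If $G$ is $d$-regular with adjacency eigenvalues $d=\lambda_1\geq\dots\geq\lambda_N$, then $\lambda(G)=\max_{i\geq2}|\lambda_i|$. The original vertices of $G$ are the \emph{poles} of $T_1(G)$, and the inserted ones are its \emph{subdivision vertices}. The symbol $\triangle$ stands for symmetric difference, and $[0]=\emptyset$.

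Let $F$ be a subgraph of $Q_n$ and let $S\subseteq[n]$, not necessarily a vertex of $F$. The \emph{link} $L_F(S)$ is the graph on $[n]$ in which distinct $i$ and $j$ are adjacent if $F$ contains the path
\begin{equation}\label{path}
S\triangle\{i\},\quad S\triangle\{i,j\},\quad S\triangle\{j\}.
\end{equation}

\section{Preliminary results}

The first inequality below is one half of the Expander Mixing Lemma, and the second is Hoffman's bound.

\begin{lemma}[Alon, Chung~\cite{AC}; Hoffman~\cite{Ho}]\label{spectral}
If $G$ is a $d$-regular graph with vertex set $V$, where $d\geq1$, and $U\subseteq V$, then
\[
e_G(U,V\setminus U)\geq(d-\lambda(G))\frac{|U|\,|V\setminus U|}{|V|}
\qquad\text{and}\qquad
\chi(G)\geq1+\frac{d}{\lambda(G)}.
\]
\end{lemma}

The next proof begins by summing the first inequality over coordinate cuts. This is the usual way of showing that expanders embed badly into $\ell_1$, a fact due to Linial, London and Rabinovich~\cite{LLR}. Its last paragraph is the edge count from~\cite{AP} mentioned above.

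\begin{lemma}\label{core}
Let $G$ be a $d$-regular graph with $d>30$ and $\lambda(G)\leq d/5$. For each copy of $T_1(G)$ in $Q_n$, some vertex of $Q_n$ is adjacent to all of its poles.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{core}]
Identify $V=V(G)$ with the family of poles of the copy, and let $N=|V|$. Poles adjacent in $G$ are at distance two in $Q_n$. By Lemma~\ref{spectral}, every $U\subseteq V$ satisfies
\begin{equation}\label{cut}
e_G(U,V\setminus U)\geq\frac{4d}{5N}\,|U|\,|V\setminus U|.
\end{equation}
In particular, $G$ is connected.

Let $D(X)=\sum_{Y\in V}|X\triangle Y|$ and $U_i=\{X\in V:i\in X\}$. Poles $X$ and $Y$ are separated by exactly $|X\triangle Y|$ of the cuts $(U_i,V\setminus U_i)$. In particular, each of the $dN/2$ edges of $G$ crosses exactly two of them. Hence
\[
\sum_{X\in V}D(X)=2\sum_{i=1}^n|U_i|\,|V\setminus U_i|
\leq\frac{5N}{2d}\sum_{i=1}^n e_G(U_i,V\setminus U_i)=\frac{5N^2}{2}.
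\]
As $G$ is regular, averaging over its edges gives an edge $AB$ with $D(A)+D(B)\leq5N$. After applying an automorphism of $Q_n$, we have $A=\{1\}$ and $B=\{2\}$, and then all poles have odd size by connectivity. Since $|A\triangle X|+|B\triangle X|=2+2|X\setminus\{1,2\}|$, we obtain
\[
\sum_{X\in V}|X\setminus\{1,2\}|\leq 3N/2.
\]
So at least $N/4$ poles have at most one element outside $\{1,2\}$. Being of odd size, each of these has the form $\{i\}$ or $\{1,2,i\}$, and is therefore adjacent in $Q_n$ to $\emptyset$ or to $\{1,2\}$. Thus, for some $S\in\{\emptyset,\{1,2\}\}$, the set $U$ of poles adjacent to $S$ has size at least $N/8$.

If a pole $X\notin U$ is at distance two from $S\triangle\{i\}$, then $X\triangle S$ has three elements and $i$ is one of them. So $X$ has at most three $G$-neighbours in $U$, and \eqref{cut} yields
\[
\frac{d}{10}\,|V\setminus U|\leq e_G(U,V\setminus U)\leq3\,|V\setminus U|.
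\]
As $d>30$, it follows that $U=V$.
\end{proof}

We now give two constructions of subgraphs whose links have small chromatic number. The first is the colouring by parity of prefix sums used in~\cite{AP}. For the role of prefix sums in Ramsey problems, see Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak~\cite{ARSV}.

\begin{lemma}\label{two}
The edges of $Q_n$ can be split into two subgraphs all of whose links are bipartite.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{two}]
Give the edge $\{X,X\triangle\{i\}\}$ the colour $c(X,i)=|X\cap[i-1]|\bmod2$, which is the same from either end. For $i<j$, the edges of the path~\eqref{path} have colours $1-c(S,j)$ and $c(S,i)$. If these agree, then $c(S,i)\neq c(S,j)$. So $i\mapsto c(S,i)$ properly colours the link of $S$ in either colour class.
\end{proof}

The second construction places a random version of the family of bases of Ellis, Ivan and Leader~\cite{EIL} in each layer. Its connection with chromatic number was noticed by Alon~\cite{A} and by Johnson, see~\cite{EIL}. The fact that one family of bases serves both for adding and for removing two elements is a chromatic version of an observation on daisies in~\cite[Section~2]{EIL2}.

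\begin{proposition}\label{dense}
For every prime power $q$ and every $n\geq1$, there is an induced subgraph $F$ of $Q_n$ with $\|F\|\geq\beta(q)^2\|Q_n\|$ all of whose links are $(2q+2)$-colourable.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{dense}]
For $0\leq k\leq n$, let $M_k$ be a uniformly random $k\times n$ matrix over $\mathbb F_q$, chosen independently for each $k$, and let $M_k[X]$ consist of its columns indexed by $X$. Let $F$ be induced by the sets $X$ with $\det M_{|X|}[X]\neq0$, where the empty determinant is $1$. Exposing the columns one at a time shows that a $k$-set lies in $F$ with probability $\prod_{j=1}^k(1-q^{-j})\geq\beta(q)$. The two ends of an edge use different matrices, so $\mathbb E\|F\|\geq\beta(q)^2\|Q_n\|$. Fix matrices for which $F$ has at least this many edges.

For any $m\times(m+2)$ matrix $P$, we can colour $\mathbb F_q^{m+2}$ with $q+1$ colours so that appending two rows of the same colour to $P$ always gives a singular matrix. Indeed, the rows of $P$ lie in a subspace of codimension two. The $q+1$ hyperplanes through this subspace cover $\mathbb F_q^{m+2}$, and we colour each vector by one that contains it.

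Now fix $S\subseteq[n]$ and let $s=|S|$. For every edge $ij$ of $L_F(S)$, the set $S\triangle\{i,j\}$ lies in $F$. This has the following consequences.
\begin{itemize}
\item If $i,j\notin S$, then $P=M_{s+2}[S]^{\mathsf T}$ becomes invertible when we append the $i$th and $j$th rows of $M_{s+2}^{\mathsf T}$.
\item If $i,j\in S$, then $P=M_{s-2}[S]$ becomes invertible when we append the unit rows $e_i,e_j\in\mathbb F_q^S$, since the resulting determinant is $\pm\det M_{s-2}[S\setminus\{i,j\}]$.
\end{itemize}
Giving each $i$ the colour of its row, we see that each of $[n]\setminus S$ and $S$ induces a $(q+1)$-colourable subgraph of $L_F(S)$. (If the matrix in question is undefined, then the part has at most one element.) Hence $\chi(L_F(S))\leq2q+2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $H=H(d,g)$ and $\mu=2\sqrt{d-1}+1$. For $d\geq419$ we have $\mu<d/10$. So Lemma~\ref{core} applies to $H$, and Lemma~\ref{spectral} gives $\chi(H)\geq1+d/\mu>11$. In particular, $q$ is well defined.

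Suppose that a subgraph $F$ of $Q_n$ contains a copy of $T_1(H)$. By Lemma~\ref{core}, its poles have the form $S\triangle\{i_v\}$, $v\in V(H)$, for some set $S$ and distinct $i_v$. The subdivision vertex of an edge $uv$ is then $S\triangle\{i_u,i_v\}$ or $S$, and it is $S$ for at most one edge. Thus $L_F(S)$ contains a copy of $H$ with at most one edge removed, and
\[
\chi(L_F(S))\geq\chi(H)-1\geq2q+3.
\]
Consequently, the two graphs from Lemma~\ref{two} and the graph from Proposition~\ref{dense} are all $T_1(H)$-free. The first two form the required colouring, and one of them has at least half of the edges of $Q_n$. Together with the third, this gives $\pi_\square(T_1(H))\geq\max\{1/2,\beta(q)^2\}$.

It remains to compare this with $f(d)$, which we do as in~\cite{AP}. The interval $(q,2q]$ contains a power of two, so $4q+4>\chi(H)$ by the maximality of $q$. Using $\prod(1-x_j)\geq1-\sum x_j$ for $x_j\in[0,1]$, we conclude that
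\[
\beta(q)^2\geq\beta(q)^4\geq1-\frac4{q-1}>1-\frac{16}{\chi(H)-8}\geq1-\frac{16}{d/\mu-7}=1-\frac1{f(d)},
\]
as required. \qed

\section{Concluding remarks}

The bound on the links in Proposition~\ref{dense} holds for every choice of the matrices, and each vertex of $Q_n$ is kept with probability at least $\beta(q)$. So $Q_n$ also has a $T_1(H)$-free induced subgraph on at least $\beta(q)2^n$ vertices. This recovers the vertex version of the theorem in~\cite{AP}, with $\beta(q)$ in place of $\beta(q)^2$.

Links also show that the dependence on $\chi(H)$ is of the right order, by the averaging argument used for daisies in~\cite{EIL}. Let $F\subseteq Q_n$ be $T_1(H)$-free with $\|F\|=p\|Q_n\|$. For uniformly random $S$ and distinct $i,j$, each edge of the path~\eqref{path} is uniformly distributed in $Q_n$, so the path lies in $F$ with probability at least $2p-1$. Hence some link has at least $(2p-1)\binom n2$ edges. All links are $H$-free, since a copy of $H$ in a link gives a copy of $T_1(H)$ in $F$. By the Erd\H{o}s--Stone--Simonovits theorem~\cite{ES}, an $H$-free graph on $n$ vertices has at most $(1-1/(\chi(H)-1)+o(1))\binom n2$ edges. Combining this with Theorem~\ref{main} and $\beta(q)^2\geq1-2/(q-1)$, we find that every $H=H(d,g)$ satisfies
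\[
\frac1{2(\chi(H)-1)}\leq1-\pi_\square(T_1(H))<\frac8{\chi(H)-8}.
\]

\begin{thebibliography}{99}

\bibitem{A} N.~Alon. Erasure list-decodable codes and Tur\'an hypercube problems. \emph{Finite Fields Appl.} 100 (2024), 102513.

\bibitem{AC} N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Math.} 72 (1988), 15--19.

\bibitem{ARSV} N.~Alon, R.~Radoi\v{c}i\'c, B.~Sudakov and J.~Vondr\'ak. A Ramsey-type result for the hypercube. \emph{J. Graph Theory} 53 (2006), 196--208.

\bibitem{AMW} M.~Axenovich, R.~R. Martin and C.~Winter. On graphs embeddable in a layer of a hypercube and their extremal numbers. \emph{Ann. Comb.} 28 (2024), 1257--1283.

\bibitem{AP} M.~Axenovich and M.~Peji\'c. On high-girth layered graphs of large Tur\'an density in a hypercube. arXiv:2608.30544 (2026).

\bibitem{B} C.~Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1393--1439.

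\bibitem{Ch} F.~R.~K. Chung. Subgraphs of a hypercube containing no small even cycles. \emph{J. Graph Theory} 16 (1992), 273--286.

\bibitem{C} D.~Conlon. An extremal theorem in the hypercube. \emph{Electron. J. Combin.} 17 (2010), R111.

\bibitem{EIL} D.~Ellis, M.-R. Ivan and I.~Leader. Tur\'an densities for daisies and hypercubes. \emph{Bull. Lond. Math. Soc.} 56 (2024), 3838--3853.

\bibitem{EIL2} D.~Ellis, M.-R. Ivan and I.~Leader. Tur\'an densities for small hypercubes. arXiv:2411.09445 (2024).

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.

\bibitem{F} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{GM} A.~Grebennikov and J.~P. Marciano. $C_{10}$ has positive Tur\'an density in the hypercube. \emph{J. Graph Theory} (2025).

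\bibitem{Ho} A.~J. Hoffman. On eigenvalues and colorings of graphs. In \emph{Graph Theory and its Applications}, Academic Press, 1970, 79--91.

\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15 (1995), 215--245.

\bibitem{MWW} B.~D. McKay, N.~C. Wormald and B.~Wysocka. Short cycles in random regular graphs. \emph{Electron. J. Combin.} 11 (2004), R66.

\end{thebibliography}

\end{document}
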